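\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcov}{\delta^{Cov}}
\newcommand{\Tc}{T_{\mathrm{codeg}}}

\title{Hypergraph Hajnal--Szemer\'edi in Odd Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hajnal--Szemer\'edi theorem shows that tiling a graph with copies of $K_q$ takes hardly more minimum degree than finding one copy. For $r$-graphs with $r\ge3$, the codegree threshold for a $K_q^r$-factor was recently shown to be $1-\Theta_r(\log q/q^{r-1})$, leaving open what determines the leading constant.

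We answer this for every odd $r$. If $1-\gamma$ is the codegree threshold for every vertex to lie in a copy of $K_q^r$, then the threshold for a $K_q^r$-factor is
\[1-\Big(1-O_r\Big(\frac{\log q}{q^{(r-1)/2}}\Big)\Big)\gamma .\]
So the spanning problem reduces to a local one, with a power-saving error. In contrast to graphs, the codegree Tur\'an density has a different leading constant. For $3$-graphs, the constant multiplying $\log q/q^2$ is asymptotically at most $6$ for factors and at least $8$ for a single clique. The reason is that in odd uniformity a random clique can be doubled, and only a small set of vertices can prevent this.
\end{abstract}

\section{Introduction}

Tur\'an's theorem implies that an $n$-vertex graph with minimum degree above $(1-\frac1{q-1})n$ contains $K_q$. A greedy argument shows that the same degree puts every vertex in a copy of $K_q$. One may ask next for a \emph{$K_q$-factor}, that is, a partition of the vertex set into $q$-cliques. Corr\'adi and Hajnal~\cite{CH} found the required degree for triangles in 1963, and Hajnal and Szemer\'edi settled the general case in 1970.

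\begin{thm}[Hajnal--Szemer\'edi~\cite{HS}]
If $q\mid n$, then every $n$-vertex graph with minimum degree at least $(1-\frac1q)n$ has a $K_q$-factor.
\end{thm}

The thresholds for finding a clique, covering by cliques and tiling by cliques are thus $1-1/m$ with $m=q-1$, $q-1$ and $q$, respectively. The aim of this paper is to determine how these three problems compare in hypergraphs of odd uniformity.

\subsection{Main Results}

For an $r$-uniform hypergraph (\emph{$r$-graph}) $G$, let $\delta_{r-1}(G)$ and $\Delta_{r-1}(G)$ be the least and greatest number of edges containing an $(r-1)$-set. We call $G$ \emph{$K_q^r$-covered} if each vertex lies in a copy of the complete $r$-graph $K_q^r$. Let $\delta_{q,r}$ be the infimum of those $\delta$ for which every large $r$-graph $G$ with $q\mid v(G)$ and $\delta_{r-1}(G)\ge\delta\, v(G)$ has a $K_q^r$-factor. Define $\dcov_{q,r}$ in the same way for being $K_q^r$-covered, and the \emph{codegree Tur\'an density} $\Tc(K_q^r)$ for containing $K_q^r$. The condition $q\mid v(G)$ has no effect on the last two, and
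\[\Tc(K_q^r)\le\dcov_{q,r}\le\delta_{q,r}.\]
Following Lo and Markstr\"om~\cite{LM}, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} raised the following as the hypergraph Hajnal--Szemer\'edi question.

\begin{question}\label{q:main}
Determine $\delta_{q,r}$.
\end{question}

For the tetrahedron, Lo and Markstr\"om~\cite{LM} and Keevash and Mycroft~\cite{KM} proved that $\delta_{4,3}=3/4$. Covering thresholds were introduced by Han, Zang and Zhao~\cite{HZZ}, and Falgas-Ravry and Zhao~\cite{FZ} showed that $\dcov_{4,3}=2/3$.

For fixed $r\ge3$ and large $q$, the natural scale is
\[\gamma_q:=\frac{\log q}{q^{r-1}}.\]
Building on work of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, Lo and Zhao~\cite{LZ} proved in 2018 that $1-\Tc(K_q^r)=\Theta_r(\gamma_q)$. For factors, Lu and Sz\'ekely~\cite{LS} had shown in 2007 that $1-\delta_{q,r}=\Omega_r(q^{1-r})$. The authors of~\cite{DHLP} came within a factor $(\log q)^{1/(r-1)}$ of $\gamma_q$, and Lebedev then removed that factor.

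\begin{thm}[Lebedev~\cite{Leb}]\label{thm:order}
For every $r\ge3$ we have $1-\delta_{q,r}=\Theta_r(\gamma_q)$.
\end{thm}

This leaves the leading constant open, and it does not say which obstruction is responsible for it. Our main result is that, for odd $r$, the obstruction is a single uncovered vertex.

\begin{thm}\label{thm:main}
For every odd $r\ge3$ there is $C>0$ such that, for all $q>r$,
\[\Big(1-\frac{C\log q}{q^{(r-1)/2}}\Big)\big(1-\dcov_{q,r}\big)\ \le\ 1-\delta_{q,r}\ \le\ 1-\dcov_{q,r}.\]
\end{thm}

For graphs, the Hajnal--Szemer\'edi theorem gives both $\frac1{1-\delta_{q,2}}-\frac1{1-\dcov_{q,2}}=1$ and $\delta_{q,2}=\dcov_{q+1,2}$. Each identity has an analogue with an error of square-root size. Note that the two reciprocals below have order $q^{r-1}/\log q$.

\begin{cor}\label{cor:main}
For every odd $r\ge3$ there is $C>0$ such that, for all large $q$,
\[0\le\frac1{1-\delta_{q,r}}-\frac1{1-\dcov_{q,r}}\le Cq^{(r-1)/2}
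\qquad\text{and}\qquad \dcov_{q,r}\le\delta_{q,r}\le\dcov_{q+k,r},\]
where $k=\lceil C\sqrt q\,(\log q)^{1/(r-1)}\rceil$. For $r=3$, the difference of reciprocals is at least $1$ for every $q\ge4$.
\end{cor}

The difference of reciprocals equals $1$ for $K_4^3$, and we ask whether this holds for every $K_q^3$.

Theorem~\ref{thm:main} answers Question~\ref{q:main} asymptotically in terms of a Tur\'an-type quantity. It does not evaluate that quantity, which we can locate only within a factor $r$. The method also does not apply to even $r$.

\subsection{Connection to Tur\'an Densities and Equitable Coloring}

The graph case suggests that the three thresholds should share their leading constant. In odd uniformity they do not. Let
\[c_r:=2^{r-1}(r-2)(r-1)!.\]

\begin{thm}\label{thm:sep}
For every odd $r\ge3$, as $q\to\infty$,
\[(r-2)(r-1)!-o(1)\le\frac{1-\delta_{q,r}}{\gamma_q}\le(r-2)\,r!+o(1),
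\qquad\text{whereas}\qquad
\frac{1-\Tc(K_q^r)}{\gamma_q}\ge c_r-o(1).\]
\end{thm}

Hence $1-\Tc(K_q^r)$ exceeds $1-\delta_{q,r}$ by a factor of at least $2^{r-1}/r-o(1)$. Lo and Zhao~\cite{LZ} observed that their construction of $K_q^r$-free hypergraphs loses a factor $2^{r-1}$ when $r$ is odd. They expected the Tur\'an constant to be asymptotic to $r\cdot r!$ for large $r$ nonetheless. Theorem~\ref{thm:sep} shows that the exponential factor is unavoidable, and that it disappears once every vertex has to be covered.

Taking complements turns a $K_q^r$-factor into an equitable coloring with classes of size $q$. Theorem~\ref{thm:main} therefore says that the maximum codegree guaranteeing such a coloring is asymptotically the one that puts every vertex in an independent $q$-set.

\subsection{Barriers to Clique Factors}

Assign a weight to each $q$-clique of $G$ so that the weights at every vertex sum to $1$. This is a \emph{fractional $K_q^r$-factor} if the weights are non-negative, and an \emph{integral $K_q^r$-factor} if they are integers. Let $\delta^{Spa}_{q,r}$ and $\delta^{Div}_{q,r}$ be the corresponding thresholds, defined like $\delta_{q,r}$. We use the following theorem as a black box.

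\begin{thm}[Lang~\cite{Lang}]\label{thm:lang}
For $q>r\ge2$ we have $\delta_{q,r}=\max\{\delta^{Spa}_{q,r},\,\delta^{Div}_{q,r},\,\dcov_{q,r}\}$.
\end{thm}

The work in~\cite{DHLP} centers on the space barrier. We show that in odd uniformity neither a space barrier nor a divisibility barrier can occur unless a small set of vertices meets all cliques through some other vertex. This holds even somewhat below the factor threshold.

\begin{thm}\label{thm:robust}
Let $r\ge3$ be odd and $0<c<c_r$. There is $C>0$ such that the following holds for all large $q$, and all $n$ that are large in terms of $q$. Let $G$ be an $n$-vertex $r$-graph with $\delta_{r-1}(G)\ge(1-c\gamma_q)n$. Suppose that $G-X$ is $K_q^r$-covered whenever $|X|\le Cn\log q/q^{(r-1)/2}$. Then $G$ has a fractional $K_q^r$-factor and, if $q\mid n$, an integral one.
\end{thm}

\subsection{On the Ideas in the Proof}

Random greedy methods find $q$-cliques when the missing codegree is below $(r-2)(r-1)!\,\gamma_qn$. Random constructions rule them out only when it is $r$ times larger. This is the familiar gap between greedy and first-moment bounds for independent sets, and the covering threshold lies somewhere inside it. To reach that threshold without knowing its position, we have to cross the whole gap.

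We do so by finding a clique on about $q/2$ vertices and replacing each vertex by two similar ones. This gains a factor $2^{r-1}$, which is larger than $r$. Since $r$ is odd, every $r$-subset of the doubled set contains a vertex without its partner. Applying the codegree condition to that vertex shows that few new non-edges arise.

A particular vertex can still spoil the doubling, by forming non-edges with unions of partner pairs. The codegree condition allows only a few such vertices. We handle them using the definition of $\dcov_{q,r}$ alone, so its value is never needed.

Several ingredients are borrowed. The use of Farkas' lemma follows~\cite{DHLP,KM}, and the use of the clique lattice follows~\cite{KM,Lang}. The doubling combines the classical Cauchy--Schwarz argument for blow-ups with the Lov\'asz Local Lemma. Our covering construction combines ones from~\cite{FZ,KMV,LZ}.

\subsection{Random Independent Sets in Sparse Hypergraphs}

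The clique to be doubled comes from the following result, which holds in every uniformity.

\begin{thm}\label{thm:indep}
Fix $r\ge3$ and $0<\eps<1$, and let $t\to\infty$. Put $N=\lceil t^{r-1-\eps/2}\rceil$ and $p=t/N$. Let $(\Omega,\mu)$ be a probability space, and let $\cH\subseteq\Omega^r$ be a symmetric measurable set such that
\[\mu\{y:(y_1,\dots,y_{r-1},y)\in\cH\}\le(r-2-\eps)(r-1)!\,\frac{\log t}{t^{r-1}}\qquad\text{for all }y_1,\dots,y_{r-1}.\]
Let $x_1,\dots,x_N$ be independent samples from $\mu$. Then there is a random set $I\subseteq[N]$, coupled with the samples, such that:
\begin{enumerate}[label=\textup{(I\arabic*)},nosep]
\item no $r$-set $e\subseteq I$ has $(x_i)_{i\in e}\in\cH$;
\item for each fixed $k$, every $A\subseteq[N]$ with $|A|\le k$ satisfies $\PP[A\subseteq I\mid x_1,\dots,x_N]\le(1+o(1))p^{|A|}$;
\item every $i\in[N]$ satisfies $\PP[i\in I\text{ and }|I|\ge(1-\eps)t\mid x_i]\ge(1-o(1))p$.
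\end{enumerate}
The error terms are uniform in $\Omega$, $\cH$ and the values conditioned on.
\end{thm}

The proof uses martingale vertex weights in the manner of Johansson~\cite{Joh} and Martinsson~\cite{Mar}. Such processes have been applied to hypergraphs with forbidden short cycles in~\cite{Dh,DLMVY,YZ}, and a nibble with the sharp greedy constant for uncrowded hypergraphs appears in~\cite{DMV}. Our hypergraphs may have short cycles. We control them by discarding pairs of vertices whose weights become correlated.

\subsection{Notation and Paper Organization}

Logarithms are natural. When $r$ is odd we write $r=2s+1$. For a vertex weighting $\phi$ we put $\phi(U)=\sum_{v\in U}\phi(v)$, and $\phi^+,\phi^-\ge0$ are its positive and negative parts.

Section~\ref{sec:overview} states the doubling lemma. Sections~\ref{sec:div} and~\ref{sec:space} deduce Theorem~\ref{thm:robust} from it. Section~\ref{sec:cover} bounds the covering threshold and proves the main results. The doubling lemma is proved in Section~\ref{sec:double}, and Theorem~\ref{thm:indep} in Section~\ref{sec:indep} and Appendix~\ref{app}.

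\section{Theorem~\ref{thm:robust} Proof Overview}\label{sec:overview}

The key lemma provides a random clique that is nearly uniformly distributed over the vertices. Its additive error $\beta$ accounts for the vertices that spoil the doubling. It is essential that $q\beta\to0$.

\begin{lem}[Doubling lemma]\label{lem:double}
Let $r=2s+1\ge3$ and $0<c<c_r$. For every sufficiently small $\eps>0$ there is $C_0>0$ such that the following holds for all large $q$, and all $n$ that are large in terms of $q$. Put $\beta=C_0\log q/q^{s+1}$. Let $G$ be an $r$-graph on $n$ linearly ordered vertices with $\delta_{r-1}(G)\ge(1-c\gamma_q)n$. Then there are $Q>0$ and a random set $K\subseteq V(G)$ such that:
\begin{enumerate}[label=\textup{(D\arabic*)},nosep]
\item $K$ is either empty, or a clique on more than $q$ vertices that is not contained in the first $\lfloor n/2\rfloor$ vertices;
\item every interval $A$ of the ordering satisfies
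\[(1-\eps)\Big(\frac{|A|}n-\beta\Big)\le\frac{\E|K\cap A|}{Q}\le(1+\eps)\Big(\frac{|A|}n+\beta\Big).\]
\end{enumerate}
\end{lem}

In particular, such a $G$ contains $K_q^r$, by (D2) with $A=V(G)$.

For the divisibility barrier, the lemma shows that all but $\beta n$ vertices are interchangeable in the clique lattice. For the space barrier, we set aside the heaviest vertices of a dual weighting and apply the lemma to the rest. The covering hypothesis then shows that the weight set aside pays for all the errors in (D2).

We fix constants for the next two sections. Given $c<c_r$, choose $c'\in(c,c_r)$ and $\sigma\in(0,1/4)$ with $c\le(1-2\sigma)c'$. Apply Lemma~\ref{lem:double} with $c'$ and a small $\eps\le\sigma/10$ to obtain $C_0$ and $\beta$. Take $q$ so large that $3q\beta\le\sigma$, and put $C=3C_0$. Let $G$ be as in Theorem~\ref{thm:robust}, with vertex set $V$. Thus
\begin{equation}\label{eq:cov}
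G-X\text{ is }K_q^r\text{-covered whenever }|X|\le3q\beta n.
\end{equation}

\section{Divisibility Barrier}\label{sec:div}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, integral part]
Let $\mathcal L\subseteq\mathbb Z^V$ be the lattice generated by the indicator vectors of the $q$-cliques. Call $u$ and $v$ equivalent if $\one_u-\one_v\in\mathcal L$. A clique on more than $q$ vertices lies inside one equivalence class. Let $W$ be a largest class.

Suppose that $|V\setminus W|>\beta n$. Then some union of classes $A$ has $\beta n<|A|\le n/2$. Indeed, take $V\setminus W$ if $|W|\ge n/2$, take $W$ if $\beta n<|W|<n/2$, and otherwise add classes one at a time. Apply Lemma~\ref{lem:double} with the vertices of $A$ placed first. By (D2), some outcome $K$ meets $A$. By (D1), it is a clique on more than $q$ vertices that also meets $V\setminus A$. This is a contradiction.

So $|V\setminus W|\le\beta n$, and by~\eqref{eq:cov} there is a $q$-clique $K_0\subseteq W$. Suppose that $v\notin W$. By~\eqref{eq:cov} again, $v$ lies in a $q$-clique $K_1\subseteq W\cup\{v\}$. For any $w\in W$, the vector $\one_{K_1}-\one_{K_0}$ is congruent to $\one_v-\one_w$ modulo $\mathcal L$. This gives $v\in W$, a contradiction.

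Hence $W=V$, so $\mathcal L$ contains every integer vector with coordinate sum zero. If $q\mid n$, then $\one_V-\frac nq\one_{K_0}$ is such a vector, and therefore $\one_V\in\mathcal L$.
\end{proof}

\section{Space Barrier}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, fractional part]
By Farkas' lemma, it suffices to show that $\phi(V)\ge0$ whenever $\phi:V\to\mathbb R$ gives every $q$-clique non-negative weight. By averaging, such a $\phi$ also gives every larger clique non-negative weight. We may assume that $\min\phi=-a<0$.

Order $V$ by increasing weight. Let $U$ consist of the last $\lceil\sigma n\rceil$ vertices. Put $V'=V\setminus U$, $n'=|V'|$ and $b=\max_{V'}\phi$. We have
\[\delta_{r-1}(G[V'])\ge n'-c\gamma_qn\ge(1-c'\gamma_q)n',\]
so Lemma~\ref{lem:double} applies to $G[V']$. In particular $V'$ contains a $q$-clique, and so $b\ge0$. Thus $\phi$ is non-negative on $U$, and
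\begin{equation}\label{eq:U1}
\phi(U)\ge\sigma bn.
\end{equation}

Let $X\subseteq U$ consist of the last $\lceil2q\beta n\rceil$ vertices. By~\eqref{eq:cov}, a vertex of weight $-a$ lies in a $q$-clique avoiding $X$. Another vertex of this clique has weight at least $a/q$, and hence so does every vertex of $X$. Therefore
\begin{equation}\label{eq:U2}
\phi(U)\ge2\beta an.
\end{equation}

Now let $K$ be the random set that Lemma~\ref{lem:double} gives for $G[V']$. The sets $\{\phi<-y\}$ and $\{\phi>y\}$ meet $V'$ in intervals. Integrating (D2) over $y\in[0,a]$ and over $y\in[0,b]$ gives
\[\E\phi^-(K)\ge(1-\eps)Q\Big(\frac{\phi^-(V')}{n'}-\beta a\Big),\qquad
\E\phi^+(K)\le(1+\eps)Q\Big(\frac{\phi^+(V')}{n'}+\beta b\Big).\]
By (D1), we always have $\phi^-(K)\le\phi^+(K)$. Also $\frac{1+\eps}{1-\eps}\le1+3\eps\le2$ and $\phi^+(V')\le bn$. It follows that
\[\phi^-(V')\le\phi^+(V')+(3\eps+2\beta)bn+\beta an.\]
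Since $3\eps+2\beta\le\sigma/2$, inequalities~\eqref{eq:U1} and~\eqref{eq:U2} bound each of the last two terms by $\phi(U)/2$. Hence $\phi(V)\ge0$.
\end{proof}

\section{Covering Barrier}\label{sec:cover}

\subsection{Bounds on the Covering Threshold}

It is convenient to work in the complement, where cliques become independent sets.

\begin{lem}\label{lem:cover}
For odd $r\ge3$, we have $(r-2)(r-1)!-o(1)\le(1-\dcov_{q,r})/\gamma_q\le(r-2)\,r!+o(1)$ as $q\to\infty$.
\end{lem}

\begin{proof}
We begin with the upper bound. Fix $\eps>0$, and put $m=\lceil q^{r-1}\log q\rceil$, $\rho=(1+\eps)(r-2)r!\,\gamma_q$ and $k=q-r$. Consider the random $r$-graph on $[m]$ with edge probability $\rho$. As $\rho m=\Theta(\log^2q)$, Chernoff's bound shows that all its codegrees are at most $(1+\eps)\rho m$ with high probability. The expected number of independent $k$-sets is at most
\[(em/k)^ke^{-\rho\binom kr}=\exp\big(-(\eps(r-2)-o(1))k\log q\big)=o(1).\]
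Fix an outcome with these codegrees and with no independent $k$-set.

Blow up each vertex to a class of size $u$. Add a vertex $v$ that forms an edge with every $(r-1)$-set meeting each class in an even number of vertices. An $(r-1)$-set avoiding $v$ has codegree at most $(1+\eps)\rho mu+1$. An $(r-1)$-set containing $v$ has an odd number of other vertices, so at most one class can complete it to an edge. Its codegree is thus at most $u\le\rho mu$.

An independent set containing $v$ meets at most $k-1$ classes. It contains at most $s-1$ disjoint pairs that each lie inside a class. Its size is therefore at most $1+(k-1)+2(s-1)<q$. Letting $u\to\infty$ gives $1-\dcov_{q,r}\le(1+\eps)\rho$.

For the lower bound, let $c<(r-2)(r-1)!$. Let $H$ be a large $n$-vertex $r$-graph with $\Delta_{r-1}(H)\le c\gamma_qn$, and let $v\in V(H)$. For small $\eps$, Theorem~\ref{thm:indep} applies to $H-v$ with the uniform measure and $t=\lceil(1+\eps)q\rceil$. By (I3), $\E|I|\ge(1-o(1))t$. By (I2), the expected number of $(r-1)$-subsets of $I$ whose samples form an edge with $v$ is $O(t^{r-1}\gamma_q)=O(\log q)$. The expected number of pairs of equal samples is $O(N^2/n)$. Delete one index from each such subset and pair. In some outcome at least $q$ distinct vertices remain, and together with $v$ they form an independent set.
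\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the first inequality needs proof. By increasing $C$, we may assume that $q$ is large. Since $r<2^{r-1}$, we can choose $c$ with $(r-2)r!<c<c_r$. By Lemma~\ref{lem:cover}, $\gamma^*:=1-\dcov_{q,r}\le c\gamma_q$. Take $C$ from Theorem~\ref{thm:robust} and put $\theta=C\log q/q^s$.

Fix $\gamma<(1-\theta)\gamma^*$, and let $G$ be a large $n$-vertex $r$-graph with $\delta_{r-1}(G)\ge(1-\gamma)n$. If $|X|\le\theta n$, then
\[\delta_{r-1}(G-X)\ge v(G-X)-\gamma n\ge\Big(1-\frac\gamma{1-\theta}\Big)v(G-X).\]
As $\gamma/(1-\theta)<\gamma^*$, the $r$-graph $G-X$ is $K_q^r$-covered. Theorem~\ref{thm:robust} now shows that $\delta^{Spa}_{q,r}$ and $\delta^{Div}_{q,r}$ are at most $1-(1-\theta)\gamma^*$. Theorem~\ref{thm:lang} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
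The bounds on $\delta_{q,r}$ follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:cover}. The bound on $\Tc(K_q^r)$ follows from Lemma~\ref{lem:double}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $m(q)=1/(1-\dcov_{q,r})$, which is $\Theta(q^{r-1}/\log q)$ by Lemma~\ref{lem:cover}. Theorem~\ref{thm:main} gives $1/(1-\delta_{q,r})\le m(q)+O(q^s)$.

Next, let $m'<m(q)$. There are arbitrarily large $r$-graphs $H$ with $\Delta_{r-1}(H)\le v(H)/m'$ in which some vertex lies in no independent $q$-set. Passing to a random subset containing that vertex gives such examples of every large order, with an arbitrarily small loss in $m'$. Take examples for $q$ and for $k+2$ with orders proportional to $m(q)$ and $m(k+2)$, and identify their special vertices. This does not increase the maximum codegree, and the identified vertex lies in no independent $(q+k)$-set. Hence $m(q+k)\ge m(q)+m(k+2)$. For the stated $k$ and large $C$, the term $m(k+2)$ exceeds the error $O(q^s)$ above. So $\delta_{q,r}\le\dcov_{q+k,r}$.

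Finally, let $r=3$ and $\gamma>1-\dcov_{q,3}$. Take a large $n$-vertex $3$-graph $H$ with $\Delta_2(H)\le\gamma n$ and a vertex $v$ in no independent $q$-set. Let $L$ be the link graph of $v$. Replace $v$ by a set $B$ whose size is the largest odd integer not exceeding $\gamma n$. Define $H'$ to have the following edges:
\begin{itemize}[nosep]
\item the edges of $H-v$ that contain no edge of $L$;
\item all triples formed by a vertex of $B$ and an edge of $L$;
\item all triples inside $B$.
\end{itemize}
Then $\Delta_2(H')\le\gamma n$. An independent $q$-set of $H'$ with exactly one vertex in $B$ would give an independent $q$-set of $H$ through $v$. So every independent $q$-set has $0$ or $2$ vertices in $B$. Delete fewer than $q$ vertices outside $B$ to make the order divisible by $q$. As $|B|$ is odd, the complement has no $K_q^3$-factor. Thus $1-\delta_{q,3}\le\gamma/(1+\gamma)$, which gives the last assertion.
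\end{proof}

\section{Doubling Cliques}\label{sec:double}

\subsection{Lemma~\ref{lem:double} Proof Overview}

We pass to a limit object in which each vertex has a position in $[0,1]$, and all remaining randomness is attached to sets of at least two vertices. Theorem~\ref{thm:indep} selects about $q/2$ positions, no $r$ of which are almost certain to form a non-edge of $G$. We place two vertices near each position. After some pruning, the Local Lemma shows that these vertices form a clique with positive probability.

\subsection{Limit Machinery}

Consider Borel functions $\chi:[0,1]\to[M]$ and $h:[0,1]^{\mathcal P}\to\{0,1\}$. Here $\mathcal P$ is the family of non-empty subsets of $[r]$, and $h$ is invariant under permutations of $[r]$. They define a random colored $r$-graph $\mathbb H$ on any finite set, as follows. Give each non-empty subset $S$ an independent uniform variable $\xi_S\in[0,1]$. The vertex $i$ has \emph{position} $\xi_{\{i\}}$ and color $\chi(\xi_{\{i\}})$. An $r$-set $e$ is an edge if $h((\xi_S)_{\emptyset\ne S\subseteq e})=1$.

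\begin{thm}[Aldous, Hoover, Kallenberg]\label{thm:AHK}
Let $(H_n)$ be a sequence of $r$-graphs with orders tending to infinity and with vertices colored from $[M]$. There are a subsequence and functions $\chi,h$ as above with the following property. For every $k$, the colored $r$-graph on $[k]$ induced by $k$ independent uniform vertices of $H_n$ converges in distribution to $\mathbb H$ on $[k]$.
\end{thm}

Indeed, a subsequential limit of the samples is an exchangeable array whose restrictions to disjoint vertex sets are independent. Such arrays have this form by~\cite[Theorem~7.22 and Lemma~7.35]{Kal}; see also~\cite{Aus,ES}.

We use the Local Lemma in its general form~\cite[Lemma~5.1.1]{AS}. Consider finitely many events determined by independent variables, and a graph in which any two events that share a variable are adjacent. If there are $y_B\in[0,1)$ with $\PP[B]\le y_B\prod_{B'\sim B}(1-y_{B'})$ for every $B$, then with positive probability none of the events occurs.

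\subsection{Proof of Lemma~\ref{lem:double}}

Put $\gamma=c\gamma_q$ and $t=\lceil(1+3\eps)q/2\rceil$, where $\eps<1/10$. Since $c<c_r$, for small $\eps$ and large $q$ we have
\begin{equation}\label{eq:t}
\frac\gamma{1-\eps}\le(r-2-\eps)(r-1)!\,\frac{\log t}{t^{r-1}}\qquad\text{and}\qquad2(1-2\eps)t>q.
\end{equation}
Let $N$ and $p$ be as in Theorem~\ref{thm:indep}, and put $M=q^{s+1}$. Define
\[\alpha=\tfrac12\eps^{2^r},\qquad\Lambda=2(2/\alpha)^{\binom r2},\qquad
\theta=\frac{\alpha}{2^{r+4}r^2\Lambda},\qquad\eta=\frac{\theta}{MN^r}.\]
Asymptotic notation below refers to $q\to\infty$. It depends only on $r$, $c$ and $\eps$.

Fix a large $q$, and suppose that the lemma fails for a sequence of ordered $r$-graphs $G_n$ with $n\to\infty$. Color $V(G_n)$ by dividing it into $M$ intervals, as equally as possible. Apply Theorem~\ref{thm:AHK} to the complements $H_n$, which satisfy $\Delta_{r-1}(H_n)\le\gamma n$. Each color class of $\chi$ has measure $1/M$. Let $d(y_1,\dots,y_r)$ be the probability that $r$ vertices at positions $y_1,\dots,y_r$ form an edge of $\mathbb H$.

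\begin{claim}\label{cl:codeg}
For almost all $y_1,\dots,y_{r-1}$ we have $\int_0^1d(y_1,\dots,y_{r-1},y)\,dy\le\gamma$.
\end{claim}

\begin{proof}
Let $Z$ be the conditional probability that $[r]$ is an edge, given all $\xi_S$ with $S\subseteq[r-1]$. Then $\E Z^k$ is the probability that $k$ given vertices each complete $[r-1]$ to an edge. This is at most $\gamma^k$, by the codegree bound on $H_n$. As this holds for every $k$, we have $Z\le\gamma$ almost surely. The integral is the conditional expectation of $Z$ given the positions.
\end{proof}

Set $d=0$ on the null set of tuples having an $(r-1)$-subtuple that violates Claim~\ref{cl:codeg}, so that the bound holds everywhere. This is harmless, because the positions sampled below have an absolutely continuous joint law. By~\eqref{eq:t}, Theorem~\ref{thm:indep} applies to $\cH=\{d>1-\eps\}$. It gives uniform points $x_1,\dots,x_N$ and a set $I\subseteq[N]$.

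\paragraph{Choosing partners.}
Let $L$ be a large integer. A \emph{cell} is the intersection of a dyadic interval of length $2^{-L}$ with a color class. Given the $x_i$ and $I$, choose each $x_i'$ independently and uniformly from the cell of $x_i$. Then $x_i'$ is uniform on $[0,1]$ and has the same color as $x_i$.

Consider $\mathbb H$ on $[N]\times\{0,1\}$, with $(i,0)$ at position $x_i$ and $(i,1)$ at position $x_i'$. We call these two vertices \emph{slot $i$}. For an $r$-set $e\subseteq[N]$, put $d_e=d((x_i)_{i\in e})$. Let $B_e$ be the event that at least one of the $2^r$ transversals of the slots in $e$ is an edge. Let $b_e$ be its probability given the positions.

\begin{claim}\label{cl:CS}
If $L$ is large enough, then with probability at least $1-\eta$,
\begin{equation}\label{eq:block}
b_e\le1-(1-d_e)^{2^r}+\eta\qquad\text{for all }e\in\tbinom{[N]}r.
\end{equation}
\end{claim}

\begin{proof}
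Let $\tilde b_e$ be the value of $b_e$ when each $x_i'$ is replaced by $x_i$. No transversal contains both vertices of a slot. Condition on the variables $\xi_S$ with $S$ disjoint from slot $i$. The transversals through $(i,0)$ and those through $(i,1)$ are then independent and identically distributed. Applying Cauchy--Schwarz to each slot in turn gives $1-\tilde b_e\ge(1-d_e)^{2^r}$.

For a fixed transversal, the argument of $h$ is uniform on $[0,1]^{\mathcal P}$ both before and after the replacement. It moves by at most $2^{-L}$ in each coordinate. Approximating $h$ in $L^1$ by continuous functions shows that $\E|b_e-\tilde b_e|\to0$ as $L\to\infty$. The claim follows from Markov's inequality.
\end{proof}

Fix such an $L$.

\paragraph{Pruning.}
Call an $r$-set $g\subseteq[N]\times\{0,1\}$ \emph{degenerate} if it contains both vertices of some slot. Let $d_g$ be the value of $d$ at its positions. A slot is \emph{single} in $g$ if exactly one of its vertices lies in $g$. Since $r$ is odd, every $g$ has a single slot.

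We \emph{charge} a degenerate $g$ to slot $i$ if $g$ meets slot $i$ and has a single slot other than $i$. So $g$ is charged to every slot it meets, except possibly one single slot. In particular, each pair of vertices of $g$ includes a vertex in a slot to which $g$ is charged.

For $i\in I$, define
\[R_i=\sum d_ed_f,\qquad D_i=\sum d_g.\]
The first sum is over ordered pairs of distinct $r$-sets $e,f\subseteq I$ with $i\in e\cap f$ and $|e\cap f|\ge2$. The second is over degenerate sets $g\subseteq I\times\{0,1\}$ charged to $i$. Put
\[J=\{i\in I:R_i+D_i\le\theta^2\}.\]

\begin{claim}\label{cl:LLL}
Condition on the positions and on $I$. If~\eqref{eq:block} holds, then $J\times\{0,1\}$ is independent in $\mathbb H$ with positive probability.
\end{claim}

\begin{proof}
The bad events are the $B_e$ with $e\subseteq J$, and the events that a degenerate $g\subseteq J\times\{0,1\}$ is an edge. They depend on the variables $\xi_S$ with $|S|\ge2$. Say that an event \emph{uses} a pair of vertices if the pair lies in one of the $r$-sets that the event concerns. Each event uses at most $2r^2$ pairs. Make two events adjacent if they use a common pair. Events that share a variable are then adjacent.

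Call $B_e$ \emph{large} if $d_e>\theta$, and call all other bad events \emph{small}. By (I1), $d_e\le1-\eps$, so~\eqref{eq:block} gives $b_e\le1-\alpha$. Two large events cannot share two slots, because $R_i\le\theta^2$ for $i\in J$. Hence no two large events are adjacent, and every event has at most $\binom r2$ large neighbors.

Fix distinct $i,j\in J$. Let $\omega$ be the sum of $d_e$ over the small events $B_e$ with $i,j\in e$. Then $\omega^2\le R_i+\theta\omega$, so $\omega\le2\theta$. As $b_e\le2^rd_e+\eta$, these events have total probability at most $(2^{r+1}+1)\theta$. By the charging rule, the degenerate events using a given pair have total probability at most $2\theta^2$. So the small events equal or adjacent to any given event have total probability at most $2r^2\cdot2^{r+2}\theta=\alpha/(2\Lambda)$.

Put $y_B=1-\alpha/2$ for large $B$, and $y_B=\Lambda\PP[B]$ for small $B$. The product of $1-y_{B'}$ over the small neighbors of any event is at least $1-\alpha/2$. For large $B$, the Local Lemma condition holds because $(1-\alpha/2)^2\ge1-\alpha$. For small $B$, it holds because $\Lambda(\alpha/2)^{\binom r2}(1-\alpha/2)\ge1$.
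\end{proof}

Let $A_0\subseteq[0,1]$ be the union of the first $\lceil M/2\rceil+1$ color classes. It has measure at most $0.6$, and these colors cover the first half of $V(G_n)$. Let $\mathcal E$ be the event that $|J|\ge(1-2\eps)t$ and at most $0.8t$ indices $j\in I$ have $x_j\in A_0$.

\begin{claim}\label{cl:prune}
There is a function $\zeta\ge0$ with $\int_0^1\zeta\le2\gamma$ such that, for every $i$,
\[\PP[i\in J\text{ and }\mathcal E\mid x_i]\ge p\big(1-o(1)-O(t^{s-1}\zeta(x_i))\big).\]
\end{claim}

\begin{proof}
Write $X_i=\one[i\in I]$. For distinct $r$-sets $e,f$ we have $\E[d_ed_f\mid x_i]\le\gamma^2$. To see this, assume by symmetry that $i\notin f\setminus e$. Integrate first over a position indexed by $f\setminus e$, and then over one indexed by $e\setminus\{i\}$. Similarly, $\E[d_g\mid x_i]\le\gamma$ if $g$ has a single slot other than $i$.

The remaining degenerate sets consist of one vertex of slot $i$ together with $s$ full slots. Fix $s$ other slots, and let $g_0,g_1$ be the two sets of this form. Put $\zeta(x)=\E[d_{g_0}+d_{g_1}\mid x_i=x]$. This does not depend on the choice of slots, and $\int\zeta\le2\gamma$ by Claim~\ref{cl:codeg}.

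A pair $e,f$ with $|e\cap f|\ge2$ involves at most $2r-2$ slots, and a degenerate set involves at most $r-1$. Using (I2), $Np=t$ and $t^{r-1}\gamma=O(\log t)$, we obtain
\begin{align*}
\E[X_i(R_i+D_i)\mid x_i]&=p\cdot O(t^{2r-3}\gamma^2+t^{r-2}\gamma)=o(p),\\
\E\Big[X_i\sum_{j\in I}(R_j+D_j)\ \Big|\ x_i\Big]&=p\cdot O\big(\log^2t+t^s\zeta(x_i)\big).
\end{align*}
Recall that $\theta$ is a constant. By Markov's inequality,
\[\PP[i\in I\setminus J\mid x_i]=o(p),\qquad
\PP[i\in I,\ |I\setminus J|>\eps t\mid x_i]\le p\big(o(1)+O(t^{s-1}\zeta(x_i))\big).\]

Let $Z_0=|\{j\in I:x_j\in A_0\}|$. For each fixed $k$, (I2) gives $\E[X_iZ_0^k\mid x_i]\le(1+o(1))p(0.6t)^k$. Hence $\PP[i\in I,\ Z_0>0.8t\mid x_i]\le(1+o(1))(3/4)^kp$. As $k$ is arbitrary, this probability is $o(p)$. The claim follows by subtracting these three probabilities from the bound in (I3).
\end{proof}

\paragraph{Returning to $G_n$.}
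Put $K^*=J\times\{0,1\}$ if both $\mathcal E$ and~\eqref{eq:block} hold, and $K^*=\emptyset$ otherwise. If $K^*$ is non-empty, then $|K^*|>q$ by~\eqref{eq:t}. It also has a vertex positioned outside $A_0$, since $|J|>0.8t$.

Take any set of $aM$ colors, and let $Z$ count the vertices of $K^*$ with these colors. Partners have equal colors, so (I2) and Claims~\ref{cl:CS} and~\ref{cl:prune} give
\begin{equation}\label{eq:marg}
(1-o(1))a-O(t^{s-1}\gamma)-N\eta\ \le\ \frac{\E Z}{2t}\ \le\ (1+o(1))a.
\end{equation}

The vector of color counts of $K^*$ takes finitely many values. Consider a non-zero value that has positive probability. The law of the positions is absolutely continuous. So by Claim~\ref{cl:LLL}, the original $\mathbb H$, with independent positions, has an independent set with these color counts with positive probability. By Theorem~\ref{thm:AHK}, $G_n$ has a clique with these counts for every large $n$ in the subsequence.

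Fix one such clique for each value. Let $K$ be the clique corresponding to $K^*$, with $K=\emptyset$ when $K^*=\emptyset$. Then (D1) holds. Every interval $A$ lies between two unions of color classes whose values of $a$ are within $3/M$ of $|A|/n$. Each of $t^{s-1}\gamma$, $N\eta$ and $1/M$ is $O(\log q/q^{s+1})$. So~\eqref{eq:marg} gives (D2) with $Q=2t$ and a suitable $C_0=C_0(r,c,\eps)$. This contradicts the choice of $G_n$. \qed

\section{Random Independent Sets}\label{sec:indep}

\subsection{The Process}

We now prove Theorem~\ref{thm:indep}. Put
\[\lambda=(r-2-\eps)\log t,\qquad\gamma=(r-1)!\,\lambda/t^{r-1},\qquad\kappa=t^{-\eps/10}.\]
Thus $\gamma$ is the codegree bound on $\cH$, and $p\le\kappa$. Call an $r$-set $e\subseteq[N]$ an \emph{edge} if $(x_i)_{i\in e}\in\cH$.

Initially $I=\emptyset$, and every $z\in[N]$ is \emph{active} with weight $Y_z(0)=p$. For $l=1,\dots,N$, perform the following step. Weights that are not mentioned stay unchanged.
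\begin{enumerate}
\item Put $\pi_l=Y_l(l-1)$ if $l$ is active, and $\pi_l=0$ otherwise. Sample a Bernoulli variable $X_l$ with mean $\pi_l$, and add $l$ to $I$ if $X_l=1$. If $l$ is active, set $Y_l(l)=X_l$.
\item Say that $l$ \emph{threatens} $z$ if $z>l$ is active and $S\cup\{l,z\}$ is an edge for some $S\subseteq I\cap[l-1]$. For each such $z$, set
\[Y_z(l)=Y_z(l-1)\frac{1-X_l}{1-\pi_l}.\]
\item Let $\Theta_z(l)$ be the sum of $\pi_{l'}$ over the $l'\le l$ that threaten $z$. For $z\ne z'$, let $\Theta_{zz'}(l)$ be the sum over those that threaten both. \emph{Retire} each active $z>l$ for which $Y_z(l)>\kappa$, or $\Theta_{zz'}(l)>\sqrt\kappa$ for some $z'$. A retired index is never active again.
\end{enumerate}
We always have $\pi_l\le\kappa$, $0\le Y_z\le1$ and $\Theta_{zz'}\le2\sqrt\kappa$. Also $X_z\le Y_z(N)$, with equality unless $z$ is retired. If the first $r-1$ indices of an edge enter $I$, then its last index is retired or gets weight $0$. This proves (I1).

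\subsection{Proof of Theorem~\ref{thm:indep}}

The retirement rule keeps products of weights close to supermartingales.

\begin{claim}\label{cl:prod}
For every $A\subseteq[N]$ and all times $l_a\in\{0,\dots,N\}$,
\[\E\Big[\prod_{a\in A}Y_a(l_a)\ \Big|\ x_1,\dots,x_N\Big]\le p^{|A|}\exp(2|A|^2\sqrt\kappa).\]
\end{claim}

\begin{proof}
Consider the effect of step $l$ on $\prod_{a\in A}Y_a(\min\{l,l_a\})$. Let $u$ be the number of $a\in A$ with $l_a\ge l$ that are threatened by $l$. If $u=0$, the product is unchanged in conditional expectation.

Suppose that $u\ge1$. If the factor $Y_l$ is also updated, the product becomes $0$. Otherwise its conditional expectation is multiplied by $(1-\pi_l)^{1-u}\le\exp(2\pi_l\binom u2)$.

The increments of the $\Theta_{aa'}$ at step $l$ are determined before $X_l$ is sampled. Their sum over pairs in $A$ is at least $\pi_l\binom u2$. Hence
\[\prod_{a\in A}Y_a(\min\{l,l_a\})\cdot\exp\Big(-2\sum_{\{a,a'\}\subseteq A}\Theta_{aa'}(l)\Big)\]
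is a supermartingale. The claim follows because $\Theta_{aa'}\le2\sqrt\kappa$.
\end{proof}

Since $X_a\le Y_a(N)$, this proves (I2).

For (I3), fix distinct $i,j\in[N]$ and put $\Pi=Y_i(N)Y_j(N)$. Write $\Theta_z$ and $\Theta_{zz'}$ for the values at time $N$. Let $\cH_x\subseteq\Omega^{r-1}$ be the link of $x$. Call distinct indices $z,z'$ \emph{close} if $\mu^{r-1}(\cH_{x_z}\cap\cH_{x_{z'}})>\kappa\gamma$. For each $x$, the mean of $\mu^{r-1}(\cH_x\cap\cH_{x'})$ over $x'$ is at most $\gamma^2$. So, given $x_i$, any two indices are close with probability at most $\gamma/\kappa$.

We need two moment estimates, which are proved in Appendix~\ref{app}.

\begin{claim}\label{cl:mom}
Fix $k$, and let $z\in\{i,j\}$ and $z'\ne z$. Then
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\E[\Pi\,\Theta_z^k\mid x_i]\le(1+o(1))p^2\lambda^k$;
\item $\E[\Pi\,(\Theta_{zz'}/\kappa)^k\,\one[z,z'\text{ not close}]\mid x_i]=O_k(p^2\log^kt)$.
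\end{enumerate}
\end{claim}

\begin{claim}\label{cl:pair}
We have $\PP[i,j\in I\mid x_i]\ge(1-o(1))p^2$.
\end{claim}

\begin{proof}
All expectations in this proof are conditional on $x_i$. The product $Y_iY_j$ does not decrease in conditional expectation at any step, with one possible exception. The exception is step $l=\min\{i,j\}$, in the case where $l$ threatens the other index. The loss there is at most $Y_i(l-1)Y_j(l-1)$, and it requires an edge $S\cup\{i,j\}$ with $S\subseteq I$. By Claim~\ref{cl:prod}, the expected loss is at most $2p^rN^{r-2}\gamma=o(p^2)$. Hence $\E\Pi\ge(1-o(1))p^2$.

We have $\Pi=X_iX_j$ unless $i$ or $j$ is retired. It therefore suffices to show that $\E[\Pi\,\one[z\text{ is retired}]]=o(p^2)$ for $z\in\{i,j\}$.

If $z$ is retired because $Y_z>\kappa$, then
\[\Theta_z\ge(1-\kappa)\log(\kappa/p)\ge(1-\kappa)(r-2-0.6\eps)\log t\ge\Big(1+\frac\eps{3r}\Big)\lambda.\]
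By Claim~\ref{cl:mom}(a), this case contributes at most $(1+o(1))p^2(1+\eps/(3r))^{-k}$ for every fixed $k$. So it contributes $o(p^2)$.

Otherwise $\Theta_{zz'}>\sqrt\kappa$ for some $z'$. By Claim~\ref{cl:prod}, the indices $z'$ close to $z$ contribute at most $2p^2N\gamma/\kappa=o(p^2)$ in total. By Claim~\ref{cl:mom}(b), the others contribute $O_k(Np^2\kappa^{k/2}\log^kt)$. This is $o(p^2)$ for $k=\lceil20r/\eps\rceil$.
\end{proof}

Let $Z=|I\setminus\{i\}|$. Conditionally on $x_i$, property (I2) and Claim~\ref{cl:pair} give
\[\E X_i\le(1+o(1))p,\qquad\E[X_iZ]\ge(1-o(1))pt,\qquad\E[X_iZ^2]\le(1+o(1))pt^2.\]
Hence $\E[X_i(Z-t)^2]=o(pt^2)$. By Cauchy--Schwarz, $\E X_i\ge(\E[X_iZ])^2/\E[X_iZ^2]\ge(1-o(1))p$. Property (I3) now follows from Markov's inequality. \qed

\appendix
\section{Moment Estimates}\label{app}

We prove Claim~\ref{cl:mom}. In each part we bound the relevant quantity by a sum over configurations, and expand its $k$th power as a sum over sequences of $k$ configurations. An index of a configuration is \emph{new} if it lies neither in $\{i,j\}$ nor in an earlier configuration of the sequence.

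Every factor in the expansion is at most $1$, so we keep only the factors belonging to new indices. As $X_a\le Y_a(N)$ and $\pi_a\le Y_a(a-1)$, Claim~\ref{cl:prod} then bounds the expectation given the samples. Finally we average over the samples, one configuration at a time.

\subsection{Threats to One Index}

We have
\[\Theta_z\le\sum_f\one[f\cup\{z\}\text{ is an edge}]\ \pi_{\max f}\prod_{a\in f\setminus\{\max f\}}X_a,\]
where $f$ ranges over the $(r-1)$-subsets of $[z-1]$. Consider a sequence $f_1,\dots,f_k$ in which $f_m$ has $u_m$ new indices. Given the samples, its contribution to $\E[\Pi\,\Theta_z^k]$ is at most
\[(1+o(1))\,p^2\prod_{m=1}^kp^{u_m}\one[f_m\cup\{z\}\text{ is an edge}].\]
If $u_m\ge1$, then the $m$th indicator has mean at most $\gamma$, given the samples at $i$, $j$ and all earlier indices of the sequence. Summing over $f_m$ therefore gives a factor of at most
\[\frac{t^{r-1}\gamma}{(r-1)!}+O_k(t^{r-2}\gamma)+O_k(1)=\lambda+O_k(1).\]
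The three terms correspond to $u_m=r-1$, to $1\le u_m\le r-2$, and to $u_m=0$. Since $\lambda\to\infty$, this proves (a).

\subsection{Common Threats to Two Indices}

Condition on $x_i$, $x_j$ and $x_{z'}$, with $z$ and $z'$ not close. We have
\[\frac{\Theta_{zz'}}\kappa\le\sum_{(l,S,S')}\one[S\cup\{l,z\}\text{ and }S'\cup\{l,z'\}\text{ are edges}]\ \frac{\pi_l}\kappa\prod_{a\in S\cup S'}X_a,\]
where $l<\min\{z,z'\}$ and $S,S'$ are $(r-2)$-subsets of $[l-1]$. Note that $\pi_l/\kappa\le1$.

Given the earlier configurations, there are $O_k(N^u)$ configurations with $u$ new indices. Each has weight $1$ if $u=0$, and weight at most $p^u/\kappa$ otherwise. We bound their total contribution in four cases.
\begin{itemize}
\item If $u=0$, the contribution is $O_k(1)$.
\item If $1\le u\le r-2$, then one of the two edges contains a new index. The indicator has mean at most $\gamma$, and the contribution is $O_k(t^{r-2}\gamma/\kappa)=o(1)$.
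\item If $u\ge r-1$ and $S=S'$, then all $r-1$ indices are new. As $z$ and $z'$ are not close, the indicator has mean at most $\kappa\gamma$. The contribution is $O_k(t^{r-1}\gamma)=O_k(\log t)$.
\item If $u\ge r-1$ and $S\ne S'$, then $|(S\cap S')\cup\{l\}|\le r-2$. So there is a new index in exactly one of $S$ and $S'$, say in $S'\setminus S$. As $|S'\setminus S|\le r-2$, there is another new index in $S\cup\{l\}$. Integrating over these two samples, in that order, shows that the indicator has mean at most $\gamma^2$. Since $u\le2r-3$, the contribution is $O_k(t^{2r-3}\gamma^2/\kappa)=o(1)$.
\end{itemize}
Each of the $k$ configurations thus contributes a factor $O_k(\log t)$. This proves (b). \qed

\end{document}
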